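\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,tikz}

\newcommand{\Pc}{\mathcal P}
\newcommand{\Qc}{\mathcal Q}
\newcommand{\Oc}{\mathcal O}
\newcommand{\Ec}{\mathcal E}
\newcommand{\Fc}{\mathcal F}
\newcommand{\Gc}{\mathcal G}
\newcommand{\Kc}{\mathcal K}
\newcommand{\Vc}{\mathcal V}
\newcommand{\HH}{\mathbb H}
\newcommand{\PP}{\mathbb P}
\newcommand{\Af}{\mathbb A}
\DeclareMathOperator{\height}{height}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Kos}{Kos}
\DeclareMathOperator{\GL}{GL}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}

\begin{document}
\title{Prime ideals of inner minors are Cohen--Macaulay}
\author{Claude}
\date{Autonomous unpublished manuscript}

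\begin{abstract}
For every $t$ and over every field, we show that the ideal of inner $t$-minors of a polyomino is Cohen--Macaulay exactly when it has the expected height. It therefore defines a Cohen--Macaulay domain as soon as its zero set is irreducible. Row convex and column convex polyominoes give normal Cohen--Macaulay domains for all $t$. In contrast, for each $t\geq 3$ there are simple polyominoes whose ideal is neither prime nor Cohen--Macaulay.
\end{abstract}

\maketitle

\section*{Introduction}
The $t$-minors of a generic matrix define a normal Cohen--Macaulay domain, by a theorem of Hochster and Eagon \cite{HE}. The same holds for the $t$-minors of a ladder: primality is due to Narasimhan \cite{N}, the Cohen--Macaulay property to Herzog and Trung \cite{HT}, and normality to Conca \cite{C}. Matrices and ladders are special polyominoes, and Herzog and Saeedi Madani \cite{HM} asked for which polyominoes the $t$-minors define a Cohen--Macaulay domain.

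Work on this question has concentrated on $t=2$, the case introduced by Qureshi \cite{Q}, who proved primality for row convex and column convex polyominoes. Qureshi, Shibuta and Shikama \cite{QSS} proved that every simple polyomino gives a normal Cohen--Macaulay domain, and this also follows from \cite{HQS} and \cite{HM}. Prime polyominoes with holes were found in \cite{HQ} and \cite{MRR}; see \cite{NQ} for a survey. These results depend on the ideal being binomial. For $t\geq 3$ we know of no earlier answer for polyominoes that do not reduce to ladders.

In this paper we treat all $t$, over an arbitrary field. The expected height of the ideal of inner $t$-minors is the number of $t\times t$ squares of vertices inside the polyomino. Our main result, Theorem~\ref{main}, says that for any polyomino, with or without holes, the quotient ring is Cohen--Macaulay if and only if the height is the expected one. Hence the ring is a Cohen--Macaulay domain if and only if its spectrum is irreducible (Corollary~\ref{criterion}). We then prove that row convex and column convex polyominoes give normal Cohen--Macaulay domains for every $t$ (Theorem~\ref{convex}). This extends both the theorems on ladders and Qureshi's theorem. We also extend the prime polyominoes of \cite{HQ} and the grid polyominoes of \cite{MRR} to all $t$ (Theorem~\ref{crossing}). Finally, we show that the theorem of \cite{QSS} fails for every $t\geq 3$ (Theorem~\ref{counter}).

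The main proof adapts the geometric technique of Kempf, Lascoux and Weyman \cite{W}. That technique starts from a desingularization by a vector bundle, whereas our varieties may have many components of different dimensions. We construct instead a free complex whose length is at most the expected height, and whose zeroth homology is the ring in question, whether or not the complex is acyclic.

\section{Polyominoes and their inner minors}
We use the terminology of \cite{Q} and \cite{QSS}. A \emph{cell} is a unit square with vertices in $\mathbb Z^2$. A \emph{polyomino} $\Pc$ is a finite set of cells that is connected through common edges, and $V(\Pc)$ is its set of vertices. It is \emph{simple} if it has no holes. It is \emph{row convex} if, with any two cells at the same height, it contains all cells between them. \emph{Column convex} is defined in the same way. An \emph{edge interval} is a horizontal or vertical segment made of edges of cells of $\Pc$. An \emph{inner interval} is a nondegenerate rectangle made of cells of $\Pc$. The \emph{rows} and \emph{columns} of an inner interval are always its rows and columns of vertices.

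Let $K$ be a field and $S=K[x_v : v\in V(\Pc)]$. We fix $t\geq 2$ and put
\[
r=t-1.
\]
Each inner interval carries a matrix of variables, and the $t$-minors of these matrices are the \emph{inner $t$-minors} of $\Pc$. They generate an ideal $I_t(\Pc)$, and we set $K_t[\Pc]=S/I_t(\Pc)$. Thus $I_2(\Pc)$ is the usual polyomino ideal. The zero set $X\subset\Af=\Spec S$ of $I_t(\Pc)$ consists of the arrays that have rank at most $r$ on every inner interval.

An inner interval with $t$ rows and $t$ columns is called a \emph{$t$-square}. We denote the number of $t$-squares by $h=h_t(\Pc)$. From each $t$-square delete the top row and the right column, and let $\Delta$ be the product of the $h$ resulting $r$-minors.

\begin{Example}
If $\Pc$ is a rectangle with $m\geq t$ rows and $n\geq t$ columns, then $h=(m-r)(n-r)$. This is the height of the classical determinantal ideal.
\end{Example}

\begin{Lemma}\label{open}
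The ring $K_t[\Pc]_\Delta$ is a domain of dimension $|V(\Pc)|-h$. In particular, exactly one minimal prime of $I_t(\Pc)$ does not contain $\Delta$, and it has height $h$.
\end{Lemma}

\begin{proof}
Let $I'$ be generated by the determinants of the $t$-squares, and let $R=(S/I')_\Delta$. A general matrix of rank $r$ over $\overline K$ gives a point of $\Spec R$, so $R\neq 0$. Order the vertices $(i,j)$ by increasing $i+j$. The determinant of the $t$-square with top right corner $v$ is $\pm\delta x_v+c$, where $\delta$ is the corresponding factor of $\Delta$, and $\delta,c$ involve only earlier variables. Solving for these $x_v$ in turn, we see that $R$ arises from a polynomial ring in $|V(\Pc)|-h$ variables by inverting finitely many nonzero elements.

It remains to see that each inner interval with at least $t$ rows and $t$ columns has rank $r$ over the fraction field of $R$. Within $t$ consecutive rows, each column after the first $r$ is a combination of the $r$ columns before it, because those are independent and the determinant of the $t$-square vanishes. So these rows have rank $r$, and the top one is a combination of the other $r$. Hence the lowest $r$ rows of the interval span all its rows.
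\end{proof}

\section{Prime polyominoes are Cohen--Macaulay}
Until Theorem~\ref{main} we assume that $K$ is algebraically closed.

Let $\Qc\supset\Pc$ be a polyomino. A \emph{strip} is an inner interval of $\Qc$, with at least $t$ rows and at least $t$ columns, that cannot be extended to the left or to the right. Two strips with the same rows are equal or disjoint. A column of a strip is a \emph{$\Pc$-column} if it is an edge interval of $\Pc$. We call $\Qc$ an \emph{envelope} of $\Pc$ if any two $\Pc$-columns of a strip bound an inner interval of $\Pc$. We fix an envelope. The main theorem uses only $\Qc=\Pc$, and another envelope will be used in Section~3.

A strip is \emph{short} if it has $t$ rows, and \emph{tall} otherwise. For a tall strip $\sigma$, let $\sigma'$ be the strip obtained by deleting the top row and then extending sideways as far as possible. Define $\sigma''$ in the same way by deleting the bottom row. If $\sigma'$ and $\sigma''$ are tall, then $(\sigma')''=(\sigma'')'$, and we denote this strip by $\sigma^\circ$.

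If the rows of $\sigma$ have heights $a,\dots,b$, let $K^\sigma$ be the vector space with basis $e_a,\dots,e_b$. For $x\in\Af$, a $\Pc$-column of $\sigma$ with first coordinate $i$ defines the linear form $e_j\mapsto x_{(i,j)}$ on $K^\sigma$. Let $E$ be the scheme of pairs $((A_\sigma),x)$, where $x\in\Af$ and each $A_\sigma\subset K^\sigma$ is a subspace of codimension $r$, such that
\begin{enumerate}
\item[(E1)] $A_{\sigma'}\subset A_\sigma$ for every tall strip $\sigma$;
\item[(E2)] $A_{\sigma''}\subset A_\sigma$ for every tall strip $\sigma$;
\item[(E3)] the $\Pc$-columns of $\sigma$ vanish on $A_\sigma$ for every strip $\sigma$.
\end{enumerate}

\begin{Lemma}\label{image}
The image of $E$ in $\Af$ is $X$.
\end{Lemma}

\begin{proof}
An inner interval of $\Pc$ with at least $t$ rows and $t$ columns lies in a strip with the same rows. So (E3) implies $x\in X$.

Conversely, let $x\in X$, and let $C_\sigma\subset K^\sigma$ be the common kernel of the $\Pc$-columns of $\sigma$. It has codimension at most $r$, since $\Qc$ is an envelope. For short $\sigma$ choose any line $A_\sigma\subset C_\sigma$. Now let $\sigma$ have $n>t$ rows, and suppose that the subspaces have been chosen for all strips with fewer rows. The spaces $A_{\sigma'}$ and $A_{\sigma''}$ lie in $C_\sigma$ and have dimension $n-r-1$. They have a common subspace of dimension $n-r-2$, namely $A_{\sigma^\circ}$ or $0$. Hence their sum has dimension at most $n-r$, and we can choose $A_\sigma$ between this sum and $C_\sigma$.
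\end{proof}

Let $M$ be the variety of families $(A_\sigma)$ subject only to (E1). With the convention $A_{\sigma'}=0$ for short $\sigma$, define vector bundles on $M$ by
\[
L_\sigma=A_\sigma/A_{\sigma'},\qquad N_\sigma=K^\sigma/A_{\sigma'},\qquad W_\sigma=K^\sigma/A_\sigma=N_\sigma/L_\sigma .
\]
Their ranks are $1$, $t$ and $r$. If $\sigma$ is short, then $N_\sigma$ is trivial. If $\sigma$ is tall with top row at height $b$, then $N_\sigma=W_{\sigma'}\oplus\Oc e_b$. Choosing $A_\sigma$ amounts to choosing the line $L_\sigma\subset N_\sigma$. Thus $M$ is a tower of $\PP^r$-bundles, one for each strip.

We say that a vertex $v$ \emph{sees} a strip $\sigma$ if $v$ is the top vertex of a $\Pc$-column of $\sigma$. Let $V_0$ be the set of vertices that see some strip. For $v\in V_0$, let $\sigma(v)$ be the strip with most rows seen by $v$. The strips seen by $v$ are $\sigma(v),\sigma(v)'',(\sigma(v)'')'',\dots$, ending with a short strip. Put
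\[
\Fc=\bigoplus_{\sigma\text{ tall}}L_{\sigma''}\otimes W_\sigma^*,\qquad
\Gc=\bigoplus_{v\in V_0}L_{\sigma(v)},\qquad
\Lambda=\bigotimes_{\sigma\text{ short}}L_\sigma,
\]
and for a vector bundle $\Vc$ on $M$ put
\[
\HH^j(\Vc)=\bigoplus_{p\geq 0}H^{j+p}(M,\wedge^p\Fc\otimes\Vc).
\]
A \emph{monomial of degree $d$} is a tensor product of $d$ of the bundles $L_\sigma$, with repetitions allowed. Finally, let
\[
\varphi(0)=0,\qquad \varphi(d)=d-1\ \text{ for } 1\leq d\leq t,\qquad \varphi(d)=d-2\ \text{ for } d>t.
\]

\begin{Lemma}\label{vanishing}
Let $L$ be a monomial of degree $d$, and let $U$ be a tensor product of exterior powers of the bundles $W_\sigma$. Then
\begin{enumerate}
\item[(a)] $\HH^j(L\otimes U)=0$ for $j>\varphi(d)$, and $\HH^0(\Oc)=K$;
\item[(b)] $\HH^j(\Lambda\otimes L\otimes U)=0$ for $j>d$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $(\Theta,\psi)$ be $(\Oc,\varphi)$ in case (a) and $(\Lambda,\mathrm{id})$ in case (b). Let $M_0$ be the product of the projective spaces of the short strips. Build $M_1,M_2,\dots$ by adding the tall strips one at a time, by increasing number of rows. Define $\HH_k$ on $M_k$ as above, using the strips added so far. We prove by induction on $k$ that
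\begin{equation}\label{claim}
\HH_k^j(\Theta\otimes L\otimes U)=0\quad\text{for } j>\psi(d),
\end{equation}
whenever $L$ and $U$ involve only these strips.

For fixed $k$ it suffices to treat $U=\Oc$. Indeed, $\wedge^eW_\sigma$ has a left resolution with $i$-th term $L_\sigma^i\otimes\wedge^{e-i}N_\sigma$. Here $\wedge^{e-i}N_\sigma$ is trivial or is a sum of exterior powers of $W_{\sigma'}$. Since $\psi(d+i)-i\leq\psi(d)$, repeated use of these resolutions removes all factors of $U$.

Let $k=0$ and $L=\bigotimes L_\sigma^{m_\sigma}$. In case (a) all cohomology vanishes unless each $m_\sigma$ is $0$ or at least $t$. If $s$ of them are nonzero, the cohomology lies in degree $rs$, and $d\geq ts$ gives $rs\leq\varphi(d)$. In case (b) all cohomology vanishes unless each $m_\sigma\geq r$, and then it lies in degree at most $d$.

Let $k>0$, and let $\rho\colon M_k\to M_{k-1}$ be the projective bundle of the last strip $\sigma$. Write $N=N_\sigma$, $W=W_\sigma$ and $L=L_0\otimes L_\sigma^m$, with $L_0$ a monomial on $M_{k-1}$. By the projection formula,
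\begin{equation}\label{push}
\HH_k^j(\Theta\otimes L)=\bigoplus_{p=0}^r\HH_{k-1}^{j+p}\bigl(\Theta\otimes L_0\otimes L_{\sigma''}^p\otimes R\rho_*(\wedge^pW^*\otimes L_\sigma^m)\bigr).
\end{equation}
Suppose first that $m\leq r$. We have $\wedge^pW^*\otimes L_\sigma^m=\Omega_\rho^p(p-m)$. By Bott's formula for projective space, which holds in every characteristic, its direct images vanish for $p\neq m$, and for $p=m$ the only nonzero one is $R^m\rho_*\Omega^m_\rho=\Oc$. So \eqref{push} equals $\HH^j_{k-1}(\Theta\otimes L_0\otimes L_{\sigma''}^m)$, and induction applies. For $L=\Oc$ this also shows that $\HH^0(\Oc)=K$.

Suppose now that $m\geq t$. The bundle $\wedge^pW^*\otimes L_\sigma^m$ has a right resolution with $i$-th term $\wedge^{p-i}N^*\otimes L_\sigma^{m-i}$, for $0\leq i\leq p$. Put $u=m-i-t$, and note that $m-i\geq 1$. If $u<0$, all direct images of this term vanish. If $u\geq 0$, the only nonzero one is
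\[
R^r\rho_*(\wedge^{p-i}N^*\otimes L_\sigma^{m-i})=\wedge^{t-p+i}N\otimes D^uN,
\]
where $D^u$ is the divided power. For $u\geq 1$ there is an exact sequence
\[
0\to D^uN\to D^{u-1}N\otimes N\to D^{u-2}N\otimes\wedge^2N\to\dots\to\wedge^uN\to 0 .
\]
By induction on $u$, it shows that an extra factor $D^uN$ raises the bound \eqref{claim} on $M_{k-1}$ by at most $\max(u-1,0)$. Hence the pair $(p,i)$ can contribute to \eqref{push} only if
\[
j+p\leq i+r+\max(u-1,0)+\psi(d-m+p).
\]
Since $i+r+u=m-1$, this means
\[
j\leq m-1-p-\min(u,1)+\psi(d-m+p).
\]
In case (b) the right side is at most $d-1$. In case (a) it is at most $d-2\leq\varphi(d)$ whenever $d-m+p\geq 1$. Otherwise $m=d$ and $p=i=0$, and the right side is $d-1-\min(d-t,1)=\varphi(d)$.
\end{proof}

\begin{Lemma}\label{complex}
There is a finite complex $F$ of finitely generated graded free $S$-modules with the following properties.
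\begin{enumerate}
\item[(a)] The number of generators of $F_i$ of degree $d$ is at most $\dim\HH^{d-i}(\wedge^d\Gc)$.
\item[(b)] All homology of $F$ is supported on $X$.
\item[(c)] $F_i=0$ for $i<0$, and $H_0(F)=K_t[\Pc]$.
\item[(d)] If $\dim E=\dim M+|V(\Pc)|-\rank\Fc-\rank\Gc$, then $H^0(E,\Oc_E)=K_t[\Pc]$ and $H^j(E,\Oc_E)=0$ for $j>0$.
\end{enumerate}
\end{Lemma}

\begin{proof}
First we realize $E$ as the zero scheme of a section of a vector bundle on a smooth variety $Y$. Starting from $Y_0=M\times\Af$, we carry out steps of the following form. We are given an exact sequence $0\to\Ec'\to\Ec\to\Ec''\to 0$ of bundles on $M$, and a section $z$ of $\Ec$ over $Y_{s-1}$. We let $Y_s$ be the total space of $\Ec'$ over $Y_{s-1}$, with tautological section $\tau$, and we record the section $\tau-z$ of $\Ec$ over $Y_s$.

There is one step for each tall strip $\sigma$, by increasing number of rows. Its sequence is
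\[
0\to\Hom(W_{\sigma''},W_\sigma)\to\Hom(N_{\sigma''},W_\sigma)\to\Hom(L_{\sigma''},W_\sigma)\to0,
\]
and we write $q_\sigma$ for $\tau$. If $\sigma''$ is short, then $z$ sends each $e_j$ to its class in $W_\sigma$. Otherwise $N_{\sigma''}=W_{\sigma^\circ}\oplus\Oc e_b$. In this case $z$ sends $e_b$ to its class, and on $W_{\sigma^\circ}$ it is $q_{\sigma'}$ followed by the natural map $W_{\sigma'}\to W_\sigma$.

Then there is one step for each $v=(i,b)\in V_0$, by increasing $b$. With $\sigma=\sigma(v)$, its sequence is
\[
0\to W_\sigma^*\to N_\sigma^*\to L_\sigma^*\to 0,
\]
and we write $y_v$ for $\tau$. If $\sigma$ is short, then $z(e_j)=x_{(i,j)}$ for all $j$. Otherwise the vertex $w=(i,b-1)$ sees $\sigma'$, so a possibly empty composite of maps $q$ leads from $W_{\sigma'}$ to $W_{\sigma(w)}$. In this case $z(e_b)=x_v$, and on $W_{\sigma'}$ the form $z$ is this composite followed by $y_w$.

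Let $Y$ be the last of the varieties $Y_s$. Consider a point of $Y$, with values in any $K$-algebra, at which the sections recorded before a given step vanish. For a step of the first kind, $\tau=z$ says that $q_\sigma$ is induced by the inclusion $K^{\sigma''}\subset K^\sigma$. Such a map exists exactly when (E2) holds for $\sigma$, and it is then unique. For a step of the second kind, $\tau=z$ says that $y_v$ is induced by the column of $\sigma(v)$ through $v$. Such a form exists exactly when this column vanishes on $A_{\sigma(v)}$, and it is then unique. Given (E2), these last conditions are equivalent to (E3). So the common zero scheme of the recorded sections is $E$.

Let $\Kc_s$ be the Koszul complex on $Y_s$ of the first $s$ recorded sections, and let $\Kc$ be that of all of them. Put $\Gamma=R\Gamma(Y,\Kc)$. This is a complex of graded $S$-modules, where the $x_v$ and $y_v$ have degree $1$ and the $q_\sigma$ have degree $0$. Its cohomology is supported on $X$ by Lemma~\ref{image}, because $\Kc$ is exact outside $E$.

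Next we undo the steps. Let $\rho\colon Y_s\to Y_{s-1}$ be the projection, which is affine, and let $\bar z$ be the image of $z$ in $\Ec''$. The inclusion $(\Ec'')^*\subset\Ec^*$ gives a map of Koszul complexes
\[
\Kos(-\bar z)\to\rho_*\Kos(\tau-z).
\]
It is a quasi-isomorphism. To see this, split the sequence locally and write $z=(z',\bar z)$. Then $\Kos(\tau-z)=\Kos(\tau-z')\otimes\Kos(-\bar z)$, and the first factor resolves the structure sheaf of the graph of $z'$. Therefore, for every bundle $\Vc$ on $M$, the complex $R\Gamma(Y_s,\Kc_s\otimes\Vc)$ is a finite iterated extension of the complexes
\[
R\Gamma\bigl(Y_{s-1},\Kc_{s-1}\otimes\wedge^p(\Ec'')^*\otimes\Vc\bigr)[p].
\]
For a step of the second kind, the grading is also shifted by $p$. The bundles $(\Ec'')^*$ are the summands of $\Fc$ and $\Gc$. Going down to $Y_0$, we find that $\Gamma$ is a finite iterated extension, in the graded derived category, of the free modules
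\[
H^n(M,\wedge^p\Fc\otimes\wedge^d\Gc)\otimes S(-d),
\]
placed in homological degree $p+d-n$. Let $F$ be the minimal graded free complex quasi-isomorphic to $\Gamma$. Tensoring the extensions with $K$ gives (a), and (b) was shown above.

The bundle $\wedge^d\Gc$ is a sum of monomials of degree $d$. By Lemma~\ref{vanishing}(a), $F_i$ has generators of degree $d$ only if $i\geq d-\varphi(d)$. Hence $F_i=0$ for $i<0$, the module $F_0$ is $S$ or $0$, and $F_1$ is generated in degrees at most $t$. The maps $\Oc_Y\to\Kc\to\Oc_E$ induce
\[
S\to H_0(F)\to H^0(E,\Oc_E),
\]
and the composite sends $1$ to $1\neq0$. It follows that $H_0(F)=S/J$, where $J$ is generated in degrees at most $t$ and vanishes on $X$. By (b), the zero set of $J$ is exactly $X$.

We claim that $J=I_t(\Pc)$. Place $\Pc$ inside a generic rectangular matrix. Every matrix of rank at most $r$ restricts to a point of $X$, so $J$ lies in the prime ideal of $t$-minors of the rectangle. Its generators are therefore linear combinations of $t$-minors. The whole construction is equivariant under scaling of rows and of columns, and different minors have different weights. So $J$ is generated by a set of $t$-minors.

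Let $\delta$ be any $t$-minor whose entries are variables of $S$. Consider the array with $1$ on the diagonal of $\delta$ and $0$ elsewhere. All other $t$-minors vanish on it. Thus it lies outside $X$ exactly when $\delta$ is inner, and it lies outside the zero set of $J$ exactly when $\delta$ is one of the generators. This proves the claim, and with it (c).

Under the hypothesis of (d), the codimension of $E$ in $Y$ equals the total rank of the bundles $\Ec$. Then $\Kc$ resolves $\Oc_E$, and (d) follows from (c).
\end{proof}

\begin{Lemma}\label{length}
If $\Qc=\Pc$, then $F_i=0$ for $i>h$.
\end{Lemma}

\begin{proof}
Let $w(\sigma)$ be the number of columns of $\sigma$. Put $n=\dim M$, $f=\rank\Fc$ and $g=\rank\Gc$. Then $n-f$ is $r$ times the number of short strips, and each vertex of $V_0$ sees exactly one short strip. Hence
\[
g+f-n=\sum_{\sigma\text{ short}}(w(\sigma)-r)=h.
\]

We compute the line bundle $\omega=\omega_M\otimes\det\Fc^*\otimes\det\Gc^*$. Put $\eta_\sigma=L_\sigma$ for short $\sigma$, and $\eta_\sigma=L_\sigma\otimes L_{\sigma''}^{-1}$ for tall $\sigma$. The projective bundle of $\sigma$ has relative canonical bundle $L_\sigma^r\otimes\det W_\sigma^*$, and $\det W_\sigma^*=L_\sigma$ if $\sigma$ is short. Therefore $\omega_M\otimes\det\Fc^*=\Lambda\otimes\bigotimes_\sigma\eta_\sigma^r$. Moreover, $L_{\sigma(v)}$ is the product of the $\eta_\sigma$ over all strips seen by $v$, and each $\sigma$ is seen by $w(\sigma)$ vertices. So
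\[
\omega=\Lambda\otimes\bigotimes_\sigma\eta_\sigma^{-(w(\sigma)-r)}.
\]

The number $w(\sigma)-r$ counts the choices of $t$ consecutive columns of $\sigma$. We may thus index the factors $\eta_\sigma^{-1}$ by the inner intervals with exactly $t$ columns and at least $t$ rows. Each of these lies in a unique maximal one with the same columns. Let $T$ be such a maximal interval, with rows at heights $a,\dots,b$. Let $[c,e]$ denote the strip with rows at heights $c,\dots,e$ that contains the corresponding part of $T$. The factors belonging to $T$ telescope:
\[
\bigotimes_{e=a+r}^{b}\ \bigotimes_{c=a}^{e-r}\eta_{[c,e]}^{-1}=\bigotimes_{e=a+r}^{b}L_{[a,e]}^{-1}=\det W_{[a,b]} .
\]
Hence $\omega=\Lambda\otimes U$, where $U$ is a tensor product of bundles $\wedge^rW_\sigma$.

By Serre duality on $M$,
\[
\HH^{d-i}(\wedge^d\Gc)^*\cong\HH^{n-f-d+i}(\wedge^{g-d}\Gc\otimes\omega).
\]
By Lemma~\ref{vanishing}(b), this vanishes when $n-f-d+i>g-d$, that is, when $i>h$. Now apply Lemma~\ref{complex}(a).
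\end{proof}

\begin{Theorem}\label{main}
Let $\Pc$ be a polyomino, $K$ a field and $t\geq 2$. Then $\height I_t(\Pc)\leq h_t(\Pc)$, and the following are equivalent:
\begin{enumerate}
\item[(i)] $K_t[\Pc]$ is Cohen--Macaulay;
\item[(ii)] all minimal primes of $I_t(\Pc)$ have the same height;
\item[(iii)] $\height I_t(\Pc)=h_t(\Pc)$.
\end{enumerate}
\end{Theorem}

\begin{proof}
Lemma~\ref{open} gives the inequality and shows that (ii) implies (iii). Since $K_t[\Pc]$ is graded, (i) implies (ii).

Assume (iii). Neither (i) nor (iii) changes under field extension, so let $K$ be algebraically closed. Take the complex $0\to F_h\to\dots\to F_0$ for $\Qc=\Pc$. Suppose that it has homology in positive degree, and let $\mathfrak p$ be minimal in the support of $\bigoplus_{i>0}H_i(F)$. By Lemma~\ref{complex}(b), $S_{\mathfrak p}$ has depth at least $h$. The acyclicity lemma of Peskine and Szpiro \cite{PS} says that a free complex of length at most the depth of a local ring is acyclic if its homology in positive degrees has finite length. So $F_{\mathfrak p}$ is acyclic, a contradiction. Thus $F$ is a free resolution of $K_t[\Pc]$ of length at most $\height I_t(\Pc)$, which gives (i).
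\end{proof}

\begin{Corollary}\label{criterion}
For any polyomino $\Pc$, any field and any $t\geq2$, the following are equivalent:
\begin{enumerate}
\item[(i)] $K_t[\Pc]$ is a Cohen--Macaulay domain;
\item[(ii)] $I_t(\Pc)$ is prime;
\item[(iii)] $\Spec K_t[\Pc]$ is irreducible;
\item[(iv)] $\dim K_t[\Pc]/(\Delta)<|V(\Pc)|-h_t(\Pc)$.
\end{enumerate}
\end{Corollary}

\begin{proof}
Clearly (i) implies (ii) and (ii) implies (iii). By Lemma~\ref{open}, (iii) implies (iv). If (iv) holds, then the same lemma gives $\height I_t(\Pc)=h$, so $K_t[\Pc]$ is Cohen--Macaulay. It is then unmixed, and (iv) shows that $\Delta$ is a nonzerodivisor. Hence $K_t[\Pc]$ embeds in the domain $K_t[\Pc]_\Delta$.
\end{proof}

\section{Row convex polyominoes are prime}
For a row convex polyomino there is an envelope for which $E$ is smooth. We prove this by a standard transversality argument for Bott--Samelson varieties; the brick manifolds of \cite{Es} are closely related to the variety $Z$ below. For ladders, the statement on rational singularities is due to Conca and Herzog \cite{CH}.

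\begin{Theorem}\label{convex}
Let $\Pc$ be row convex or column convex. Then for every $t\geq 2$ and every field, $K_t[\Pc]$ is a normal Cohen--Macaulay domain of dimension $|V(\Pc)|-h_t(\Pc)$. In characteristic zero it has rational singularities.
\end{Theorem}

\begin{proof}
We may assume that $K$ is algebraically closed and that $\Pc$ is row convex. Let $\Qc\supset\Pc$ be a rectangle with at least $t$ columns and with rows at heights $1,\dots,n$, where $n\geq t$. If two vertical edges at the same height belong to cells of $\Pc$, then all cells between them belong to $\Pc$. So $\Qc$ is an envelope. Its strips correspond to the intervals $[a,b]\subset[1,n]$ with $b-a\geq r$, and $n-r$ of them are short.

Let $Z$ be the scheme of families $(A_{[a,b]})$ satisfying (E1) and (E2). We show that $Z$ is smooth of dimension $r(n-r)$. Let $B$ be the scheme of families of subspaces $A_{[a,b]}\subset K^n$ of dimension $b-a+1-r$ that increase with $[a,b]$ and satisfy $A_{[1,b]}\subset K^{[1,b]}$ for all $b$. Choose the subspaces in lexicographic order of $(a,b)$. Each $A_{[1,b]}$ ranges over a $\PP^r$. For $a>1$, the space $A_{[a,b]}$ lies between $A_{[a,b-1]}$ and $A_{[a-1,b]}$, where the former is $0$ if $b-a=r$. So it ranges over a $\PP^1$. Hence $B$ is smooth of dimension $r(n-r)+\binom{n-r}{2}$.

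This is also the dimension of the variety $\mathrm{Fl}$ of flags of subspaces of $K^n$ of dimensions $1,\dots,n-r$. Let $\mu\colon B\to\mathrm{Fl}$ send a family to the flag $(A_{[a,n]})_a$. Let $C\subset\mathrm{Fl}$ be defined by the conditions $A_{[a,n]}\subset K^{[a,n]}$. It is a tower of $n-r$ bundles with fibre $\PP^r$. Since $K^{[a,b]}=K^{[1,b]}\cap K^{[a,n]}$, we have $Z=\mu^{-1}(C)$ as schemes.

The map $\mu$ is equivariant for the upper triangular group, and $C$ is stable under the lower triangular group. The Lie algebras of these groups together span $\mathfrak{gl}_n$, which maps onto every tangent space of $\mathrm{Fl}$. Therefore $\mu$ is transverse to $C$, and $Z$ is smooth of dimension $r(n-r)=\dim M-\rank\Fc$.

Over $Z$, condition (E3) needs to be imposed only on the maximal vertical edge intervals of $\Pc$. Such an interval with $m\geq t$ vertices contains $m-r$ vertices of $V_0$, and (E3) imposes $m-r$ independent linear conditions on its entries. So $E$ is a vector bundle over $Z$ of rank $|V(\Pc)|-\rank\Gc$, and Lemma~\ref{complex}(d) applies.

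As $E$ is smooth, $K_t[\Pc]=H^0(E,\Oc_E)$ is a finite product of normal domains. It is positively graded with degree zero part $K$, so there is only one factor. Corollary~\ref{criterion} and Lemma~\ref{open} give the Cohen--Macaulay property and the dimension. Finally, the projection $\pi\colon E\to X$ satisfies $R\pi_*\Oc_E=\Oc_X$. In characteristic zero, a variety that receives such a map from a smooth variety has rational singularities \cite{K}.
\end{proof}

Corollary~\ref{criterion} also applies to polyominoes with holes. For maximal inner intervals $B$ and $B'$, write $B\leq B'$ if the horizontal range of $B$ is contained in that of $B'$ and the vertical range of $B'$ is contained in that of $B$. This is a partial order.

\begin{Theorem}\label{crossing}
Suppose that any two maximal inner intervals of $\Pc$ with a common vertex are comparable. Then $K_t[\Pc]$ is a Cohen--Macaulay domain for every $t\geq2$ and every field.
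\end{Theorem}

\begin{proof}
We may assume that $K$ is algebraically closed. By Corollary~\ref{criterion}, it suffices to show that $X$ is the image of an affine space.

If $B\leq B'$, then all maximal inner intervals between them contain $B\cap B'$, so they form a chain. Let $V$ be a maximal vertical edge interval, and let $B_V$ have the most rows among the maximal inner intervals that meet $V$. Then $V\subset B_V$. Otherwise an edge of $V$ leaving $B_V$ would lie in a maximal inner interval comparable with $B_V$, and this would have more rows. It follows that $B_V\leq B$ for every maximal inner interval $B$ that meets $V$. In the same way, for a maximal horizontal edge interval $H$ there is a greatest maximal inner interval $B_H$ meeting $H$.

Choose an $r\times r$ matrix for each covering relation of the order, a vector $u_V\in K^r$ for each $V$, and a linear form $u_H$ on $K^r$ for each $H$. For $B\leq B'$, let $T_{B'B}$ be the product of the matrices along the chain from $B$ to $B'$. At the vertex $H\cap V$ put the entry $u_HT_{B_HB_V}u_V$. On a maximal inner interval $B$ this entry equals $(u_HT_{B_HB})(T_{BB_V}u_V)$. So the array lies in $X$.

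Every $x\in X$ arises in this way. Embed the column space of $x$ on each $B$ into $K^r$. For $B\leq B'$, deleting rows maps the column space on $B$ to the column space on $B'$. For each covering relation, extend this map to $K^r$. Take for $u_V$ the column of $x$ on $V$, and for $u_H$ an extension of the coordinate function of the row $H$.
\end{proof}

\begin{Example}
The hypothesis holds for the grid polyominoes of \cite{MRR}, whose maximal inner intervals are the horizontal and vertical corridors between the holes.

It also holds if $\Pc$ is a rectangle from which a convex polyomino $\mathcal C$ has been removed, as in \cite{HQ}. Suppose that $B$ and $B'$ meet and are incomparable. By maximality, neither their horizontal nor their vertical ranges are nested. After a reflection, $B'$ contains the cell that touches $B$ only at its top right corner. Since $B$ is maximal, $\mathcal C$ has a cell along the top side of $B$ and a cell along its right side. These are joined by a monotone path in $\mathcal C$. The path avoids $B$, so it passes through the corner cell just mentioned, which is impossible.
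\end{Example}

\section{Simple polyominoes need not be prime}
Let $D$ be the union of the square $[0,6]^2$, the three rectangles
\[
[0,3]\times[6,8],\qquad [-2,0]\times[3,6],\qquad [-1,0]\times[6,7],
\]
and their mirror images under $(i,j)\mapsto(j,i)$. Let $D_p$ be the union of the copies $D+(6k,6k)$ for $0\leq k<p$; see Figure~\ref{chain}. On $D$ we have $0\leq i+j\leq 12$, with equality only at $(0,0)$ and $(6,6)$. So consecutive copies meet in one point, and other copies are disjoint.

\begin{figure}[htbp]
\begin{tikzpicture}[scale=0.25]
\foreach \sh in {0,6,12}{
\foreach \xa/\ya/\xb/\yb in {0/0/6/6,0/6/3/8,-2/3/0/6,-1/6/0/7,6/0/8/3,3/-2/6/0,6/-1/7/0}{
\fill[gray!25] (\xa+\sh,\ya+\sh) rectangle (\xb+\sh,\yb+\sh);
\draw (\xa+\sh,\ya+\sh) grid (\xb+\sh,\yb+\sh);}}
\end{tikzpicture}
\caption{the region $D_3$}\label{chain}
\end{figure}

Let $r\geq 2$. We replace each lattice line by $r$ parallel lines. More precisely, let $\theta\colon\mathbb R\to\mathbb R$ collapse $[ri,ri+r-1]$ to the point $i$ for every integer $i$, and be linear on the remaining unit intervals. Let $\Pc_p$ be the set of cells of $(\theta\times\theta)^{-1}(D_p)$. The preimage of each copy of $D$ is a convex polyomino. Consecutive preimages meet in a square of side $r-1\geq1$, and other preimages are disjoint. Hence $\Pc_p$ is a simple polyomino.

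\begin{Theorem}\label{counter}
Let $t=r+1\geq 3$. Over every field,
\[
\height I_t(\Pc_p)\leq h_t(\Pc_p)-\bigl(2p\lfloor r^2/4\rfloor-r^2\bigr).
\]
In particular, for $p\geq 3$ the ring $K_t[\Pc_p]$ is neither a domain nor Cohen--Macaulay.
\end{Theorem}

\begin{proof}
We may assume that $K$ is algebraically closed. Call the maximal edge intervals of $D_p$ \emph{lines}. Suppose that $D_p$ has $\nu$ vertices, $c$ cells and $\ell$ lines. Every vertex lies on two lines, so there are $2\nu-\ell$ edges, and Euler's formula gives $\nu-c=\ell-1$. Above each vertex of $D_p$ lies an $r\times r$ block of vertices of $\Pc_p$. Each $t$-square of $\Pc_p$ maps onto a cell of $D_p$, and each cell arises $r^2$ times. Thus
\[
|V(\Pc_p)|-h_t(\Pc_p)=(\ell-1)r^2 .
\]

Consider the lattice with least element $0$, greatest element $\infty$, and pairwise incomparable elements $\alpha_1,\dots,\alpha_{2p}$ between them. We label the lines of the $k$-th copy, in the coordinates of $D$, as follows:
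\[
\begin{array}{c|cccc}
\text{label}&0&\alpha_{2k+1}&\alpha_{2k+2}&\infty\\ \hline
\text{vertical lines, } i=&0,\dots,6&-1&7&-2,\ 8\\
\text{horizontal lines, } j=&-2,\ 8&7&-1&0,\dots,6
\end{array}
\]
A line shared by two copies gets the same label from both. Write $\lambda$ for the labelling. From the description of $D$ one reads off three properties.
\begin{enumerate}
\item If a vertical line $V$ meets a horizontal line $H$, then $\lambda(V)\leq\lambda(H)$.
\item The lines with any given label have a connected union.
\item The horizontal line labelled $\alpha_s$ meets a vertical line labelled $0$. The vertical line labelled $\alpha_s$ meets a horizontal line labelled $\infty$.
\end{enumerate}

For each $s$, choose $r\times r$ matrices $f_s$ and $g_s$ such that $f_s$ has rank $e=\lfloor r/2\rfloor$ and $g_sf_s=0$. Such pairs form a variety of dimension
\[
e(2r-e)+r(r-e)=r^2+\lfloor r^2/4\rfloor .
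\]
For labels $\beta\leq\gamma$ define matrices $T_{\gamma,\beta}$ by $T_{\beta,\beta}=1$, $T_{\alpha_s,0}=f_s$, $T_{\infty,\alpha_s}=g_s$ and $T_{\infty,0}=0$. Then $T_{\varepsilon,\gamma}T_{\gamma,\beta}=T_{\varepsilon,\beta}$ whenever $\beta\leq\gamma\leq\varepsilon$. Choose also matrices $U_V,U_H\in\GL_r(K)$, one for each line. By (1), we can fill the block above the vertex $H\cap V$ with
\[
U_H\,T_{\lambda(H),\lambda(V)}\,U_V .
\]

This array lies in $X$. Indeed, an inner interval of $\Pc_p$ with at least $t$ rows and $t$ columns maps onto a rectangle in $D_p$, each of whose vertical lines meets each of its horizontal lines. Let $\beta$ be the join of the labels of its vertical lines. By (1), the blocks factor as $(U_HT_{\lambda(H),\beta})(T_{\beta,\lambda(V)}U_V)$. So the rank on this interval is at most $r$.

The array determines $U_HU_V$ whenever $H$ and $V$ meet and have the same label. By (2), all matrices $U$ are therefore determined by the array and by one matrix $U$ for each of the $2p+2$ labels. By (3), the $f_s$ and $g_s$ are then determined as well. Hence
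\begin{align*}
\dim X&\geq \ell r^2+2p\bigl(r^2+\lfloor r^2/4\rfloor\bigr)-(2p+2)r^2\\
&=(\ell-1)r^2+2p\lfloor r^2/4\rfloor-r^2,
\end{align*}
which is the stated inequality. Since $6\lfloor r^2/4\rfloor>r^2$ for $r\geq 2$, the last assertion follows from Theorem~\ref{main} and Corollary~\ref{criterion}.
\end{proof}

\begin{Corollary}
Let $t\geq2$. The ideal $I_t(\Pc)$ is prime for every simple polyomino $\Pc$ if and only if $t=2$.
\end{Corollary}

\begin{proof}
Combine \cite[Theorem 2.2]{QSS} with Theorem~\ref{counter}.
\end{proof}

\medskip
Corollary~\ref{criterion} reduces the question of Herzog and Saeedi Madani to a dimension count, but it does not list the prime shapes. For $t\geq3$ such a list remains to be found, even among simple polyominoes. For these $t$ we also do not know whether $K_t[\Pc]$ is normal whenever it is a domain.

\end{document}
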